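\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Optimal spectral gaps for Steklov eigenvalues]{Optimal spectral gaps for Steklov eigenvalues under volume and curvature constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a bounded error, how large the Steklov spectral gap can be when the volume and the boundary geometry are fixed and the sectional curvature is at most $\kappa^2$ in absolute value. On every compact connected manifold of dimension $n+1\geq3$, and for every boundary geometry, the answer is $c_n\kappa+O(1)$, where $1/c_n=\int_0^\infty\cosh^{-n}t\,dt$. The same holds for each higher eigenvalue. The upper bound needs no control of the volume or of the topology, and only lower bounds on the Ricci curvature and on the second fundamental form.
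\end{abstract}

\maketitle

\section{Introduction}

In this paper we find the optimal rate at which the Steklov spectral gap can grow, in terms of curvature, on a manifold whose volume and boundary geometry are prescribed. Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n+1$ with nonempty boundary $\Sigma$. Its \emph{Steklov eigenvalues} are the numbers $\sigma$ for which the problem
\begin{equation*}
\begin{cases}
\Delta u=0&\text{in }M,\\
\partial_\nu u=\sigma u&\text{on }\Sigma
\end{cases}
\end{equation*}
has a nonzero solution, $\nu$ being the outward unit normal. We list them with multiplicity as $0=\sigma_1<\sigma_2\leq\sigma_3\leq\cdots$, so that $\sigma_2$ is the spectral gap. See \cite{CGGS} for a survey.

On a surface, $\sigma_2$ is bounded in terms of the topology and the length of the boundary \cite{Ko}. In higher dimensions, Colbois, El Soufi and Girouard \cite{CEG} made $\sigma_2$ arbitrarily large while fixing the boundary metric, but the volume of their examples diverges. Cianci and Girouard \cite[Theorem 1.1]{CG} fixed the volume as well. Their construction, which rests on work of Bleecker \cite{Bl}, requires that $\dim M\geq4$ and that $\Sigma$ be connected and carry a unit Killing field whose dual form has nowhere vanishing differential. Girouard and Polymerakis \cite{GP} then treated certain Riemannian products, and connected boundaries which are products. This gave the first examples in dimension three. See \cite{BCGGL} for recent results on warped products, and \cite[Open Question 4.14]{CGGS} for the general question.

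These constructions need a special structure, and they do not address how much curvature a large gap requires. Our main result applies to every manifold and controls the curvature. Set
$$c_n=\left(\int_0^\infty\frac{dt}{\cosh^nt}\right)^{-1}=\frac{2\,\Gamma(\frac{n+1}2)}{\sqrt\pi\,\Gamma(\frac n2)},$$
so that $c_2=1$ and $c_3=4/\pi$.

\begin{theorem}\label{thm:main}
Let $(M,g_0)$ be a compact connected Riemannian manifold of dimension $n+1\geq3$ with boundary $\Sigma$, not necessarily connected. There is a constant $C$ such that, for all $\kappa\geq C$ and $V\geq C/\kappa$, there exists a smooth metric $g$ on $M$ which equals $g_0$ in a neighborhood of $\Sigma$ and satisfies
$$\vol(M,g)=V,\qquad|\sec_g|\leq\kappa^2,\qquad\sigma_2(M,g)\geq c_n\kappa-C\Bigl(1+\frac1V\Bigr).$$
\end{theorem}

Taking $V=1$ gives the theorem of Cianci and Girouard in every dimension at least three, with no hypothesis on the boundary. Taking $V=\kappa^{-1/2}$, the volume tends to zero and we still have $\sigma_2\geq(c_n-o(1))\kappa$. The proof is in Section \ref{sec:lower}. It uses the monotone expanders of Bourgain and Yehudayoff \cite{BY}. As far as we know, the idea of placing such expanders inside a fixed manifold is due to Lackenby and Souto. Adiprasito, Lackenby, Souto and Yashfe \cite{ALSY} proved that every triangulable manifold of dimension at least three has bounded degree triangulations whose dual graphs are expanders. We need a smooth version in which the boundary is prescribed and the volume is comparable to the area of the boundary, and we give a direct construction of it.

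The next result shows that the constant $c_n$ cannot be improved, even if one abandons the volume constraint and the upper curvature bound, changes the topology, and passes to a higher eigenvalue. We write $\II(X,X)=\langle\nabla_XX,N\rangle$ for the second fundamental form, where $N=-\nu$. Thus $\II\geq0$ for a convex boundary.

\begin{theorem}\label{thm:upper}
Let $(\Sigma,g_\Sigma)$ be a closed Riemannian manifold of dimension $n\geq2$, let $k\geq2$ and let $h\geq0$. There is a constant $C$ such that, for $\kappa\geq C$, every compact connected manifold $(M,g)$ with boundary $(\Sigma,g_\Sigma)$, with $\Ric\geq-n\kappa^2$ and with $\II\geq-h$ satisfies
$$\sigma_k(M,g)\leq c_n\kappa+C.$$
\end{theorem}

In contrast with the comparison theorems of \cite{CGH}, no control of a collar of $\Sigma$ is assumed. Together, the two theorems solve the maximization problem up to a bounded term.

\begin{corollary}\label{cor}
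Let $(M,g_0)$ be as in Theorem \ref{thm:main} and let $k\geq2$. As $\kappa\to\infty$,
$$\sup\bigl\{\sigma_k(M,g)\,:\,g=g_0\text{ near }\Sigma,\ \vol(M,g)=1,\ |\sec_g|\leq\kappa^2\bigr\}=c_n\kappa+O(1).$$
\end{corollary}

To see the role of the second fundamental form, we let the boundary be concave at the scale of the curvature. For $t\geq0$ define
\begin{equation}\label{eq:phi}
\varphi(t)=c_n\int_t^\infty\frac{ds}{\cosh^ns},\qquad q(t)=-\frac{\varphi'(t)}{\varphi(t)}.
\end{equation}
The function $q$ increases from $q(0)=c_n$ to $n$. Theorem \ref{thm:upper} is a special case of the following result, which is proved in Section \ref{sec:upper}.

\begin{theorem}\label{thm:general}
Let $(\Sigma,g_\Sigma)$ and $k$ be as in Theorem \ref{thm:upper}, and let $\tau_0\geq0$. There is a constant $C$ such that, for $\kappa\geq C$ and $0\leq\tau\leq\tau_0$, every compact connected manifold $(M,g)$ with boundary $(\Sigma,g_\Sigma)$, with $\Ric\geq-n\kappa^2$ and with $\II\geq-\kappa\tanh\tau$ satisfies
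\begin{equation}\label{eq:general}
\sigma_k(M,g)\leq q(\tau)\kappa+C\kappa^{-\frac{n-2}{n+2}}.
\end{equation}
Conversely, for fixed $\tau$ and large $\kappa$, every compact connected $M$ with boundary $\Sigma$ carries such a metric with $\vol(M,g)=1$, $|\sec_g|\leq\kappa^2$ and $\sigma_2(M,g)\geq q(\tau)\kappa-O(1)$.
\end{theorem}

\begin{remark}
In Theorem \ref{thm:main} with $V=\vol(M,g_0)$, one can also require that $g$ and $g_0$ have the same volume element. It suffices to pull back $g$ by a diffeomorphism, equal to the identity near $\Sigma$, obtained by Moser's method \cite{Mo}. We do not determine the bounded term in Corollary \ref{cor}, and we do not know whether a lower bound on the mean curvature would suffice in Theorem \ref{thm:upper}.
\end{remark}

\section{Large Steklov eigenvalues with fixed volume, fixed boundary and bounded curvature}\label{sec:lower}

This section is devoted to Theorem \ref{thm:main}. After rescaling, the curvature must be bounded by $1$ and the boundary is very large. The metric will consist of a long funnel with profile $\cosh t$, which produces the constant $c_n$, closed off by a copy of $M$ that behaves like an expander.

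Throughout the paper, $\E(u)=\int|du|^2$ is the Dirichlet energy. The letter $C$ denotes large constants which depend only on the fixed data, and $A\asymp B$ means $A/C\leq B\leq CA$. We start from the following theorem; see also \cite[Section 1.3]{BIS}.

\begin{theorem}[\cite{BY}, Theorem 4]\label{thm:BY}
There exist $c>0$, compact intervals $I_1,\dots,I_m\subset[0,1]$ and increasing M\"obius maps $\psi_j\colon I_j\to[0,1]$ such that every measurable $A\subset[0,1]$ with $|A|\leq1/2$ satisfies
$$\Bigl|\bigcup_j\psi_j(A\cap I_j)\Bigr|\geq(1+c)|A|.$$
\end{theorem}

For such a set $A$ it follows that $|A|\leq C\sum_j\int_{I_j}|1_A\circ\psi_j-1_A|$. Let $F$ be a continuous function on $[0,1]$ with median zero. Applying this inequality to the sets $\{F_\pm^2>s\}$, integrating in $s$ and using the Cauchy--Schwarz inequality, we get $\|F_\pm\|_2^2\leq C\|F_\pm\|_2\sum_j\|F\circ\psi_j-F\|_{L^2(I_j)}$. Hence every continuous $F$ satisfies
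\begin{equation}\label{eq:BY}
\inf_{c\in\R}\int_0^1|F-c|^2\leq C\sum_j\int_{I_j}|F\circ\psi_j-F|^2.
\end{equation}
We extend each $\psi_j$ to a diffeomorphism of $\R$ which is the identity outside a compact subset of $(-1,2)$.

Our first step is to realize \eqref{eq:BY} by a metric on a long tube. Write the points of $\R^{n+1}=\R\times\R^n$ as $(s,z)$, and for an integer $\ell\geq2$ set
$$K_0=[-\ell-1,2\ell+1]\times\{|z|\leq\tfrac14\},\qquad K=[-\ell-2,2\ell+2]\times\{|z|\leq\tfrac12\}.$$
We call $K$ the \emph{tube}, $K_0$ its \emph{core}, and $K_1=[0,\ell]\times\{\frac14\leq|z|\leq\frac12\}$ its \emph{shell}.

\begin{lemma}\label{lem:tube}
Let $n\geq2$. There are metrics $h_\ell$ on $\R^{n+1}$, Euclidean outside $K_0$, such that $|\sec_{h_\ell}|\leq C$, $\vol(K,h_\ell)\leq C\ell$, and every smooth function $u$ satisfies
$$\inf_{c\in\R}\int_{K_1}|u-c|^2\leq C\int_K|du|^2_{h_\ell}\,d\!\vol_{h_\ell}.$$
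The constant $C$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
Attach $m$ one-handles to the half-space $\{s\leq0\}$ inside the ball of radius $1/8$ centered at the origin. Let $Z$ be the resulting smooth boundary, with its induced metric $g_Z$. It contains disjoint cylinders $C_j\cong S^{n-1}\times[0,1]$, one for each handle. Since $n\geq2$, the compact manifold $Z_0$ obtained from $Z\cap\{|z|\leq\frac12\}$ by deleting the interiors of the $C_j$ is connected. Fix a thin normal neighborhood $Z\times[-\delta,\delta]$ of $Z$, whose second coordinate is $s$ where $Z$ is flat. Fix also a metric on $\R^{n+1}$ which is the product $g_Z+ds^2$ on this neighborhood and is Euclidean outside the ball of radius $1/4$.

Cut $\R^{n+1}$ along $Z$ and insert the product $Z\times[-\ell,2\ell]$. We identify the resulting manifold $W$ with $\R^{n+1}$ as follows. Let $\lambda$ be a diffeomorphism of $\R$ with $\lambda(s)=s+\ell$ for $s\leq-\ell-\delta/2$ and $\lambda(s)=s-2\ell$ for $s\geq2\ell+\delta/2$. Map $W$ to $\R^{n+1}$ by $(x,s)\mapsto(x,\lambda(s))$ on $Z\times[-\ell-\delta,2\ell+\delta]$ and by the identity elsewhere. Then compose with $(s,z)\mapsto(\lambda^{-1}(s),z)$. Under this identification the metric is Euclidean outside $K_0$, and $K_1\subset Z_0\times[0,\ell]$. Its curvature is bounded independently of $\ell$, and $K$ has volume at most $C\ell$.

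We now twist the metric on each piece $C_j\times[-\ell,2\ell]$. Let $(\omega,r)\in S^{n-1}\times[0,1]$ be coordinates on $C_j$. Let $\beta\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Replace $s$ by the coordinate $y\in[-\ell,2\ell]$ defined by
$$s=(1-\beta(r))\,y+\beta(r)\,\ell\,\psi_j(y/\ell),$$
and in the coordinates $(\omega,r,y)$ use the metric
$$g_Z+a(r,y)^2dy^2,\qquad a(r,y)=1-\beta(r)+\beta(r)\psi_j'(y/\ell).$$
Near the boundary of the piece we have $a\,dy=ds$, so this defines a smooth metric $h_\ell$. The functions $a$ and $1/a$ and their derivatives are bounded independently of $\ell$. This gives the bounds on the curvature and on the volume.

Let $\E$ be the energy of $u$ on $K$, and let $F(s)$ be the mean of $u$ on $Z_0\times\{s\}$. The Poincar\'e and trace inequalities on $Z_0$ give
\begin{equation}\label{eq:slice}
\int_0^\ell\left(\int_{Z_0}|u-F(s)|^2+\int_{\partial Z_0}|u-F(s)|^2\right)ds\leq C\E.
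\end{equation}
The curve $r\mapsto(\omega,r,y)$ has bounded length, and it joins $\partial Z_0\times\{y\}$ to $\partial Z_0\times\{\ell\psi_j(y/\ell)\}$. Integrating $du$ along these curves and using \eqref{eq:slice} at both ends, we obtain
$$\int_{\ell I_j}\bigl|F(\ell\psi_j(y/\ell))-F(y)\bigr|^2dy\leq C\E.$$
Inequality \eqref{eq:BY} is invariant under dilation, so $\int_0^\ell|F-c|^2\leq C\E$ for some $c$. Together with \eqref{eq:slice}, this proves the lemma.
\end{proof}

We next lay such tubes along the boundary, in all coordinate directions.

\begin{proposition}\label{prop:cap}
Let $M$ be a compact connected manifold of dimension $n+1\geq3$, and let $g_\Sigma$ be a metric on its boundary $\Sigma$. For every $L\geq C$ there is a metric $G_L$ on $M$, isometric to $L^2g_\Sigma+dt^2$ near $\Sigma$, such that
$$|\sec_{G_L}|\leq1,\qquad\vol(M,G_L)\leq CL^n,\qquad\sigma_2(M,G_L)\geq1/C.$$
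\end{proposition}

\begin{proof}
It is enough to obtain $|\sec|\leq C$, and then to rescale by a constant. Fix a metric $\hat g$ on $M$ which is the product $g_\Sigma+dt^2$ near $\Sigma$.

\smallskip
\noindent{\it Step 1. Layers.}
Choose a compact domain $M'\subset M$ with smooth connected boundary $\Sigma'$, such that $\Sigma'$ contains a nonempty open subset of each component of $\Sigma$. If $\Sigma$ is connected, take $M'=M$. Otherwise, remove thin neighborhoods of disjoint arcs joining one component to the others, and round the corners. For $S=\Sigma$ or $S=\Sigma'$, let $(x,t)\in S\times[0,t_0)$ be the Fermi coordinates of $\hat g$, directed into $M$ or $M'$ respectively. The two systems agree over the open sets just mentioned. A point with coordinates $(x,t)$ relative to $\Sigma'$ lies at distance at least $t$ from $\Sigma$.

For each $S$, fix finitely many charts $\R^n\to S$ such that the images $Q_\alpha$ of $(0,1)^n$ cover $S$. Assign a different integer $j$ to each pair $(\alpha,i)$ with $1\leq i\leq n$, using $j=1,\dots,J$ for $\Sigma$ and $j=J+1,\dots,J'$ for $\Sigma'$. The \emph{layer} of $(\alpha,i)$ is the set $\{j\leq Lt\leq j+1\}$ in the Fermi coordinates of $S$. For large $L$, the layers have disjoint interiors.

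\smallskip
\noindent{\it Step 2. The metric.}
Let $X=\Sigma\cup\Sigma'$, and let $\varrho$ be a regularized distance to $X$. That is, $\varrho$ is smooth off $X$, $\varrho\asymp\dist(\cdot,X)$ and $|\nabla\varrho|+\varrho|\nabla^2\varrho|\leq C$. To obtain it, embed $M$ in a Euclidean space and use \cite[Chapter VI, Theorem 2]{St}. Let $\Theta\geq1$ be a smooth function with $\Theta=1$ on $[0,s_0]$ and $\Theta(s)=s$ for $s\geq2s_0$, and put $r=\Theta(L\varrho)/L$. If the constant $s_0$ is large enough, then $r=1/L$ near $\Sigma$ and on all the layers. Moreover,
$$r\asymp L^{-1}+\dist(\cdot,X),\qquad|\nabla r|+r|\nabla^2r|\leq C.$$
The formula for a conformal change shows that $r^{-2}\hat g$ has bounded curvature. Since $\vol_{\hat g}\{\dist(\cdot,X)\leq s\}\leq Cs$, its volume is at most $CL^n$.

Let $\ell=\lceil L\rceil$. On the layer of $(\alpha,i)$ use the coordinates $(y,Lt)$, where $y=\ell x$ and $x\in[-2,3]^n$ is given by the chart $\alpha$. In these coordinates $r^{-2}\hat g=L^2\hat g$ is uniformly equivalent to the Euclidean metric, and has bounded derivatives. Place in the layer $\ell^{n-1}$ copies of the tube $K$, with $s=y_i$ and with axes
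$$Lt=j+\tfrac12,\qquad y_{i'}\in\{\tfrac12,\tfrac32,\dots,\ell-\tfrac12\}\quad(i'\neq i).$$
Their interiors are disjoint. On each of them replace $L^2\hat g$ by $\zeta h_\ell+(1-\zeta)L^2\hat g$, where $\zeta$ is a cutoff with bounded derivatives, equal to $1$ near $K_0$ and supported in the interior of $K$. Call the resulting metric $G_L$. It has bounded curvature and volume at most $CL^n$. It is uniformly equivalent to $h_\ell$ on each tube, and to $L^2\hat g$ on the layers outside the cores.

\smallskip
\noindent{\it Step 3. The spectral gap.}
Let $u$ be a smooth function, with energy $\E$ for $G_L$. On $S$ we write $u_j(x)=u(x,j/L)$, and we take $L^2$ norms with respect to $L^2\hat g$.

Consider the layer of $(\alpha,i)$, at height $j$. Each core crosses a row of unit cubes $P\times[j,j+1]$. Deleting the core from one of these cubes leaves a fixed connected Lipschitz domain, whose boundary contains the faces $P\times\{j\}$ and $P\times\{j+1\}$. Using the Poincar\'e and trace inequalities on these domains, and integrating along vertical segments over the rest of $S$, we get
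\begin{equation}\label{eq:levels}
\|u_{j+1}-u_j\|^2_{L^2(S)}\leq C\E.
\end{equation}
The same holds for $S=\Sigma$ and $j=0$, where there is no tube.

If $P\subset[0,\ell]^n$, the perforated cube above $P$ contains a unit length of a shell. For any constant $c$, the integral $\int_P|u_j-c|^2$ is therefore at most $C$ times the sum of the energy on the perforated cube and the integral of $|u-c|^2$ on this piece of shell. We apply Lemma \ref{lem:tube} in each tube and add up. This gives a function on $[0,\ell]^n$ which is constant on each row, hence independent of $y_i$, and whose squared distance to $u_j$ in $L^2([0,\ell]^n,dy)$ is at most $C\E$.

Let $A_i$ be the operator of averaging in $y_i$ on $L^2([0,\ell]^n,dy)$. Let $u_*$ stand for $u_0$ if $S=\Sigma$, and for $u_{J+1}$ if $S=\Sigma'$. By the previous paragraph and \eqref{eq:levels}, we have $\|u_*-A_iu_*\|^2\leq C\E$ for every $i$. The $A_i$ are orthogonal projections and $A_1\cdots A_n$ is the mean value. Hence there are constants $c_\alpha$ with $\|u_*-c_\alpha\|^2_{L^2(Q_\alpha)}\leq C\E$.

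If two of the sets $Q_\alpha$ overlap, their intersection has measure at least $L^n/C$, and so the two constants differ by at most $C(\E/L^n)^{1/2}$. We may thus use a single constant on each component of $S$. In particular, one constant $c$ serves on all of $\Sigma'$. Finally, each component of $\Sigma$ has a fixed open subset on which the functions $u_{J+1}$ of $\Sigma$ and of $\Sigma'$ coincide. By \eqref{eq:levels}, the constant of this component is within $C(\E/L^n)^{1/2}$ of $c$. We conclude that $\|u-c\|^2_{L^2(\Sigma)}\leq C\E$, which means that $\sigma_2\geq1/C$.
\end{proof}

The following lemma, which says that resistances in series add up, will be used in both sections.

\begin{lemma}\label{lem:series}
Suppose that the boundary of $M$ has metric $f(b)^2g_*$. Let $\widehat M$ be obtained by attaching $\Sigma\times[a,b]$, with the metric $dt^2+f(t)^2g_*$, along $\Sigma\times\{b\}$. For $k\geq2$,
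$$\frac1{f(a)^n\sigma_k(\widehat M)}\leq\int_a^b\frac{dt}{f(t)^n}+\frac1{f(b)^n\sigma_k(M)}.$$
\end{lemma}

\begin{proof}
Call the two terms on the right $R_1$ and $R_2$. Suppose that $u(\cdot,b)$ is orthogonal to the first $k-1$ Steklov eigenfunctions of $M$. Let $\E_1$ and $\E_2$ be the energies of $u$ on the collar and on $M$. In $L^2(\Sigma,g_*)$ we have
$$\|u(\cdot,a)\|\leq\|u(\cdot,a)-u(\cdot,b)\|+\|u(\cdot,b)\|\leq\sqrt{R_1\E_1}+\sqrt{R_2\E_2}\leq\sqrt{(R_1+R_2)\E(u)}.$$
The max-min principle gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g_\Sigma$ be the metric induced by $g_0$. We construct $G=\kappa^2g$. Let $T\geq0$ and $w\geq0$ be parameters. Choose smooth functions $\theta$ on $[0,\infty)$ and $\gamma$ on $\R$ such that
\begin{gather*}
\theta=0\text{ near }0,\qquad0\leq\theta'\leq1,\qquad\theta(t)\geq t-1/\kappa,\\
\gamma=1\text{ on }(-\infty,0],\qquad\gamma=0\text{ on }[2,\infty),\qquad-1\leq\gamma'\leq0.
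\end{gather*}
Define $f$ by $f(0)=1$ and $f'/f=\gamma(t-T)\tanh\theta(t)$. Then $f\geq1$, $0\leq f'/f\leq1$ and
$$\frac{f''}f=\gamma'\tanh\theta+\frac{\gamma\theta'}{\cosh^2\theta}+\gamma^2\tanh^2\theta\in[-1,1].$$
Give $\Sigma\times[0,T+2+w]$ the metric $dt^2+\kappa^2f(t)^2g_\Sigma$. Its sectional curvatures are convex combinations of $-f''/f$ and of the numbers $\sec_{g_\Sigma}/(\kappa f)^2-(f'/f)^2$. They are therefore at most $1+C/\kappa^2$ in absolute value. Since $f$ is constant for $t\geq T+2$, we can smoothly attach $(M,G_L)$, with $L=\kappa f(T+2)$, to the end $t=T+2+w$. The resulting manifold is diffeomorphic to $M$.

We choose the diffeomorphism so that $(x,t)\in\Sigma\times[0,1]$ is the point of $M$ with Fermi coordinates $(x,t/\kappa)$ for $g_0$. In these terms $\kappa^2g_0=dt^2+\kappa^2g_\Sigma(t/\kappa)$, where $g_\Sigma(s)$ is the metric of the parallel hypersurface at distance $s$. On $\Sigma\times[0,1]$ we replace our metric by
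$$dt^2+\kappa^2f(t)^2\bigl(g_\Sigma+\zeta(t)(g_\Sigma(t/\kappa)-g_\Sigma)\bigr),$$
where $\zeta$ is a fixed cutoff, equal to $1$ near $0$ and to $0$ near $1$. The metric $G$ so obtained equals $\kappa^2g_0$ near $\Sigma$. In the coordinates $(\kappa x,t)$ the modification has $C^2$ norm $O(1/\kappa)$. Hence $|\sec_G|\leq1+C/\kappa$, and $\sigma_2$ is only changed by a factor $1+O(1/\kappa)$.

On $[0,T]$ we have $\cosh((t-1/\kappa)_+)\leq f(t)\leq\cosh t$, and for $t\geq T$ we have $f\asymp e^T$. When $w=0$, the total volume is thus at most $C_1\kappa^ne^{nT}$ for some constant $C_1$. Define $T$ by $C_1e^{nT}=\kappa V$, which is possible because $V\geq C/\kappa$. The volume increases with $w$ at the rate $L^n\vol(\Sigma,g_\Sigma)\asymp\kappa^ne^{nT}$, so it equals $\kappa^{n+1}V$ for some $w\leq C$. For this $w$, Lemma \ref{lem:series} and Proposition \ref{prop:cap} give
$$\frac1{\sigma_2(G)}\leq\Bigl(1+\frac C\kappa\Bigr)\Bigl(\frac1\kappa+\int_0^\infty\frac{dt}{\cosh^nt}+Ce^{-nT}\Bigr)\leq\frac1{c_n}+\frac C\kappa+\frac C{\kappa V}.$$
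Therefore $g=\kappa^{-2}G$ has volume $V$, satisfies $|\sec_g|\leq(\kappa+C)^2$, and has $\sigma_2(g)\geq c_n\kappa-C(1+1/V)$. Applying this with $\kappa-C$ in place of $\kappa$ proves the theorem.
\end{proof}

\begin{remark}\label{rem:tau}
Take instead $\theta(t)=t+\tau$ and $V=1$, and omit the modification on $\Sigma\times[0,1]$. Then $f(t)=\cosh(t+\tau)/\cosh\tau$ on $[0,T]$, so that $\int_0^Tf^{-n}\leq1/q(\tau)$, and the boundary has $\II=-\tanh\tau$ for $G$. The same proof then gives the converse statement in Theorem \ref{thm:general}.
\end{remark}

\section{Lower Ricci bounds and the Steklov spectrum}\label{sec:upper}

In this section we prove \eqref{eq:general}. As in Cheng's eigenvalue comparison theorem \cite{Ch}, we transplant a function from a model space, which here is the harmonic function $\varphi$ of the funnel. The difficulty is to localize it along $\Sigma$ without losing the sharp constant.

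Let us first record some properties of the functions \eqref{eq:phi}. Using $\tanh t<\tanh s<1$ under the integral sign, we find $n\tanh t<q(t)<n$. Since $q'=q(q-n\tanh t)$, it follows that
$$c_n\leq q\leq n,\qquad0<q'\leq n^2.$$
We also have $\varphi(0)=1$ and $\varphi(t)\leq Ce^{-nt}$.

Until the end of the proof of Proposition \ref{prop:convex}, we assume that
\begin{equation}\label{eq:convex}
\Ric\geq-n\quad\text{on }M,\qquad\II>0\quad\text{on }\Sigma.
\end{equation}
Any two points are then joined by a minimizing geodesic which can meet $\Sigma$ only at its endpoints, and only transversally. Consequently the Bishop--Gromov inequality holds in $M$. We write $d$ and $B(p,t)$ for the distance and the balls of $M$, and $|A|$ for the area of $A\subset\Sigma$.

\begin{lemma}\label{lem:test}
There are constants $\epsilon_0$ and $C$, depending only on $n$, with the following property. Let $\chi=e^a$ be a smooth function on $\Sigma$ with $|\nabla a|\leq\epsilon$ and $|\nabla^2a|\leq\epsilon^2$, where $\epsilon\leq\epsilon_0$. Then the Lipschitz function
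$$w(p)=\max_{x\in\Sigma}\chi(x)\varphi(d(p,x))$$
satisfies $w\geq\chi$ on $\Sigma$ and $\E(w)\leq(1+C\epsilon^2)\,c_n\int_\Sigma\chi^2$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, we estimate the level sets of $w$ in the manner of Heintze and Karcher \cite{HK}. Fix $s>0$. On the open set $\{\chi>s\}\subset\Sigma$, define $r>0$ by $\chi\,\varphi(r)=s$. Then $\nabla r=\nabla a/q(r)$, so that $|\nabla r|\leq C\epsilon\leq1/2$ and $|\nabla^2r|\leq C\epsilon^2$. Put
$$v=-\nabla r+\sqrt{1-|\nabla r|^2}\,N,\qquad\Phi(x)=\exp_x(r(x)v(x)).$$
The map $\Phi$ is smooth on the open set of points $x$ for which this geodesic stays in the interior of $M$ after leaving $x$. Let $D_s$ be the set of such points which also satisfy $d(\Phi(x),x)=r(x)$ and $w(\Phi(x))=s$.

Let $p$ be an interior point with $w(p)=s$, and let $x$ realize the maximum. Then $\chi(x)>s$ and $d(p,x)=r(x)$, while $d(p,\cdot)\geq r$ near $x$. By the first variation formula, a minimizing geodesic from $x$ to $p$ has initial velocity $v(x)$. Thus $\Phi(D_s)$ contains every interior point of $\{w=s\}$.

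Now let $x\in D_s$, $t=r(x)$ and $p=\Phi(x)$, and let $\gamma$ be the corresponding geodesic. Since $w\geq\chi(x)\varphi(d(\cdot,x))$ with equality at $p$, we have
\begin{equation}\label{eq:grad}
|dw(p)|\leq\chi(x)|\varphi'(t)|=c_n\chi(x)\cosh^{-n}t
\end{equation}
if $w$ is differentiable at $p$. For $X\in T_x\Sigma$, let $X^\perp$ be its orthogonal projection to $v^\perp$. Note that $|X|\leq2|X^\perp|$. Define a symmetric form $b$ on $v^\perp$ by
$$b(X^\perp,X^\perp)=-\nabla^2r(X,X)-\langle v,N\rangle\II(X,X).$$
By convexity, $\tr b\leq C\epsilon^2$. Let $A$ be the matrix solution of the Jacobi equation along $\gamma$, normal to $\gamma$, with $A(0)=\mathrm{Id}$ and $A'(0)=b$.

The function $d(p,\cdot)-r$ has a local minimum at $x$. By the second variation formula,
$$\int_0^t\bigl(|Y'|^2-\langle R(Y,\gamma')\gamma',Y\rangle\bigr)+b(Y(0),Y(0))\geq0$$
for every normal field $Y$ with $Y(t)=0$. As in the theory of focal points, this implies that $A$ is invertible on $[0,t)$. The Riccati equation and $\Ric\geq-n$ then show that $J=(\det A)^{1/n}$ satisfies $J''\leq J$, with $J(0)=1$ and $J'(0)=\frac1n\tr b$. Hence
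\begin{equation}\label{eq:jac}
0\leq\det A(t)\leq(\cosh t+C\epsilon^2\sinh t)^n\leq(1+C\epsilon^2)\cosh^nt.
\end{equation}

Differentiating $|v|=1$ and $\langle v,X'\rangle=-dr(X')$, for $X'$ tangent to $\Sigma$, gives $\langle\nabla_Xv,v\rangle=0$ and $\langle\nabla_Xv,X'\rangle=b(X^\perp,X'^\perp)$. The Jacobi field with initial data $(X,\nabla_Xv)$ is therefore $AX^\perp-dr(X)\gamma'$, and so $d\Phi(X)=A(t)X^\perp$. Thus the Jacobian of $\Phi$ at $x$ is at most $\det A(t)$. By the coarea and area formulas, together with \eqref{eq:grad} and \eqref{eq:jac},
$$\E(w)=\int_0^\infty\int_{\{w=s\}}|dw|\,d\mathcal H^n\,ds\leq(1+C\epsilon^2)c_n\int_0^\infty\int_{\{\chi>s\}}\chi\,ds=(1+C\epsilon^2)c_n\int_\Sigma\chi^2.\qedhere$$
\end{proof}

Distant parts of $\Sigma$ may be close to each other in $M$, as they are in Section \ref{sec:lower}. The next lemma limits this effect. Its proof uses disjointly supported test functions, in the spirit of \cite{GNY}.

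\begin{lemma}\label{lem:area}
If $\sigma_k(M)\geq c_n$, then $|\Sigma\cap B(y,t)|\leq Ce^{nt}$ for all $y\in M$ and $t>0$, where $C=C(n,k)$.
\end{lemma}

\begin{proof}
We first bound $m=|\Sigma\cap B(p_0,1)|$ for an arbitrary point $p_0$. Let $A\subset\Sigma\cap B(p_0,1)$ have positive area, and put $m_A(r)=\sup_p|A\cap B(p,r)|$. Then $m_A(1)=|A|$ and $m_A(r)\to0$ as $r\to0$. By the Bishop--Gromov inequality, $m_A(2r)\leq Cm_A(r)$ for $r\leq1$. Taking the largest dyadic $r<1$ with $m_A(4r)\leq|A|/2$, we find a point $p$ with
$$|A\cap B(p,r)|\geq|A|/C,\qquad|A\setminus B(p,4r)|\geq|A|/2.$$
Apply this $k$ times, starting from $A=\Sigma\cap B(p_0,1)$ and removing $B(p,4r)$ at each step. We obtain balls $B(p_i,r_i)$ such that each of the sets
$$A_i=\Sigma\cap B(p_i,r_i)\setminus\bigcup_{j<i}B(p_j,4r_j)$$
has area at least $m/C$. Let $\zeta_i$ equal $1$ on $B(p_i,r_i)$ and $0$ outside $B(p_i,2r_i)$. Let $\eta_i$ equal $0$ on $B(p_i,2r_i)$ and $1$ outside $B(p_i,4r_i)$. We take both with values in $[0,1]$ and Lipschitz constant at most $1/r_i$. The $k$ functions $\zeta_i\prod_{j<i}\eta_j$ are nonzero on disjoint sets. They equal $1$ on $A_i$, and have energy at most $C\sum_jr_j^{n-1}\leq C$. Hence $\sigma_k\leq C/m$, and so $m\leq C$.

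Next, take a maximal $1$-separated subset of $B(y,t)$. As $p$ runs through it, the balls $B(p,1)$ cover $B(y,t)$, and each ball $B(p,2)$ meets at most $C$ of the others. Call $p$ \emph{bad} if $c_n|\Sigma\cap B(p,1)|>\vol B(p,2)$. In that case $B(p,2)$ supports a cutoff function with Rayleigh quotient less than $c_n$. There cannot be $k$ disjoint such balls, so there are at most $C$ bad points, and each contributes at most $C$ to the area. The other points contribute at most $C\vol B(y,t+2)\leq Ce^{nt}$ in total.
\end{proof}

We can now treat the case of a strictly convex boundary.

\begin{proposition}\label{prop:convex}
Fix $(\Sigma,g_\Sigma)$ of dimension $n\geq2$, and $k\geq2$. If $L\geq C$, and if $M$ satisfies \eqref{eq:convex} and has boundary $(\Sigma,L^2g_\Sigma)$, then
$$\sigma_k(M)\leq c_n+CL^{-\frac{2n}{n+2}}.$$
\end{proposition}

\begin{proof}
We may assume that $\sigma_k\geq c_n$. Let $D$ be a smooth symmetric function on $\Sigma\times\Sigma$ which is positive off the diagonal and equals the squared $g_\Sigma$-distance near it. Put
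$$\rho=L^{-\frac2{n+2}},\qquad\alpha=\rho^n=(L\rho)^{-2},\qquad\chi_x(y)=\exp\Bigl(-\sqrt{1+D(x,y)/\rho^2}\Bigr).$$
For the metric $g_\Sigma$ we have $|\nabla D|^2\leq CD$, so the first two derivatives of $\log\chi_x$ are $O(\rho^{-1})$ and $O(\rho^{-2})$. From now on we use the metric $L^2g_\Sigma$. Lemma \ref{lem:test} applies to $\chi_x$ with $\epsilon^2=C\alpha$, and gives functions $w_x$ with
\begin{equation}\label{eq:energy}
\E(w_x)\leq(1+C\alpha)c_n\|\chi_x\|^2.
\end{equation}
With $I=\alpha|\Sigma|$, we have $\int_\Sigma\chi_x^{\beta}\asymp I$ for $\beta\in\{\frac12,1,2\}$, uniformly in $x$.

We claim that for all $y\in\Sigma$ and $0<\mu<1$,
\begin{equation}\label{eq:weak}
\bigl|\{x\in\Sigma:w_x(y)>\mu\}\bigr|\leq CI/\mu.
\end{equation}
Indeed, if $w_x(y)>\mu$, there is a point $x'\in\Sigma$ with $C\chi_x(x')e^{-nd(x',y)}>\mu$. In particular $d(x',y)\leq t$, where $e^{nt}=C/\mu$. The intrinsic unit ball of $\Sigma$ around $x'$ has area at least $1/C$, and on it $\chi_xe^{-nd(\cdot,y)}\geq\mu/C$. Thus
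$$1\leq C\mu^{-1/2}\int_{\Sigma\cap B(y,t+2)}\chi_x^{1/2}e^{-nd(\cdot,y)/2}.$$
Integrate in $x$, and use the symmetry of $D$ and Lemma \ref{lem:area}. The left side of \eqref{eq:weak} is then at most $C\mu^{-1/2}Ie^{nt/2}\leq CI/\mu$, as claimed.

Let $\Pi$ be the orthogonal projection of $L^2(\Sigma)$ onto the span of the first $k-1$ orthonormal Steklov eigenfunctions $f_j$. Set $\Pi^\perp=1-\Pi$ and $P=\sum_{j<k}f_j^2$. For a constant $\Lambda$, let $U_x=\{y\in\Sigma:w_x(y)>\Lambda\alpha\}$. By \eqref{eq:weak}, the mean of $\int_{U_x}P$ over $x\in\Sigma$ is at most $C/\Lambda$. We fix $\Lambda$ so that this is at most $1/12$. By Schur's test, the integral operator with kernel $\chi_x(y)$ has norm at most $CI$. The mean of $\|\Pi\chi_x\|^2$ is therefore at most $CI^2/|\Sigma|=C\alpha I$. By Markov's inequality there is a point $x$, which we now drop from the notation, such that
$$\int_UP\leq\frac14,\qquad\|\Pi\chi\|^2\leq C\alpha I.$$

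On $\Sigma$, write $w=\chi+z$. Then $z\geq0$, and $z\leq\Lambda\alpha$ outside $U$. Since $|\Pi z|^2\leq P\|\Pi z\|^2$ pointwise, splitting $\Sigma$ into $U$ and its complement gives
$$\|\Pi z\|\leq\tfrac12\|\Pi z\|+\Lambda\alpha|\Sigma|^{1/2}+\|\Pi^\perp z\|.$$
Hence $\|\Pi z\|\leq C\sqrt{\alpha I}+2\|\Pi^\perp z\|$. Using $\langle\chi,z\rangle\geq0$, we deduce that
\begin{align*}
\|\Pi^\perp w\|^2&=\|\chi\|^2-\|\Pi\chi\|^2+2\langle\chi,z\rangle-2\langle\Pi\chi,\Pi z\rangle+\|\Pi^\perp z\|^2\\
&\geq\|\chi\|^2-C\alpha I-C\sqrt{\alpha I}\,\|\Pi^\perp z\|+\|\Pi^\perp z\|^2\\
&\geq(1-C\alpha)\|\chi\|^2.
\end{align*}
Since $\sigma_k\|\Pi^\perp w\|^2\leq\E(w)$, the proposition follows from \eqref{eq:energy}.
\end{proof}

It remains to remove the convexity assumption. We do this by attaching the missing initial segment of the funnel, and smoothing the seam in the manner of Perelman \cite{Pe}.

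\begin{proof}[Proof of Theorem \ref{thm:general}]
The converse statement is Remark \ref{rem:tau}. To prove \eqref{eq:general}, let $G=\kappa^2g$, so that $\Ric\geq-n$ and $\II\geq-\tanh\tau$. Given $0<\delta<1$, attach to $(M,G)$ the collar $\Sigma\times[-\delta,\tau+\delta]$, along $t=\tau+\delta$, with the metric
$$dt^2+\lambda^2\cosh^2t\;g_\Sigma,\qquad\lambda=\frac\kappa{\cosh(\tau+\delta)}.$$
For $\kappa\geq C$ we have $\lambda^2\geq|\sec_{g_\Sigma}|$, so the collar has sectional curvature at least $-1$. The new manifold $\widehat M$ has strictly convex boundary, with metric $L^2g_\Sigma$ where $L=\lambda\cosh\delta\asymp\kappa$.

In Fermi coordinates across the seam, the metric is $ds^2+h_s$, with $M$ on the side $s>0$. The family $h_s$ is continuous, and smooth up to $s=0$ from each side. The jump $H=h'_{0-}-h'_{0+}$ is positive definite, because $\tanh(\tau+\delta)>\tanh\tau$. Let $\rho_\eta$ be an even mollifier which is supported in $[-\eta,\eta]$ and nonincreasing on $[0,\eta]$. Let $\tilde h$ be the convolution of $h$ with $\rho_\eta$ in the variable $s$, and put $m(s)=\int_{-\infty}^s\rho_\eta$. For $|s|\leq\eta$ we have $\tilde h=h_0+O(\eta)$ and
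\begin{align*}
\tilde h'&=(1-m)h'_{0-}+mh'_{0+}+O(\eta),\\
\tilde h''&=(1-m)h''_{0-}+mh''_{0+}-\rho_\eta H+O(\eta).
\end{align*}
These expansions can be differentiated along $\Sigma$, and their constants may depend on $\widehat M$.

The Ricci tensor of $ds^2+\tilde h$ is the sum of $-\frac12(\tilde h''+(\tr\tilde h'')ds^2)$, of terms quadratic in $\tilde h'$, of terms linear in $\tilde h'$ and its tangential derivatives, and of the Ricci tensor of $\tilde h$. It therefore equals the convex combination, with weights $1-m$ and $m$, of the two one-sided Ricci tensors at $s=0$, plus
$$\tfrac12\rho_\eta\bigl(H+(\tr H)ds^2\bigr)+O\bigl(m(1-m)\bigr)+O(\eta).$$
Since $m(1-m)\leq\eta\rho_\eta$, the first term absorbs the second when $\eta$ is small. For $|s|\geq\eta$, the metric $\tilde h$ is within $O(\eta)$ of $h$ in $C^2$. Patching with a fixed cutoff away from the seam, we obtain smooth metrics on $\widehat M$ with $\Ric\geq-n-O(\eta)$. They are unchanged near the boundary, and converge uniformly to the glued metric as $\eta\to0$, so their Steklov eigenvalues converge as well. After a rescaling by $1+O(\eta)$, Proposition \ref{prop:convex} applies to them. Thus
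$$\sigma_k(\widehat M)\leq c_n+C\kappa^{-\frac{2n}{n+2}},$$
where $C$ is independent of $M$ and $\delta$.

We now apply Lemma \ref{lem:series} and let $\delta\to0$. This gives
$$\int_0^\infty\frac{dt}{\cosh^nt}-C\kappa^{-\frac{2n}{n+2}}\leq\int_0^\tau\frac{dt}{\cosh^nt}+\frac1{\sigma_k(M,G)\cosh^n\tau}.$$
It follows that $1/\sigma_k(M,G)\geq1/q(\tau)-C\kappa^{-2n/(n+2)}$. Since $\sigma_k(M,g)=\kappa\,\sigma_k(M,G)$, this proves \eqref{eq:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} and Corollary \ref{cor}]
For large $\kappa$, apply \eqref{eq:general} with $\tanh\tau=h/\kappa$. Then $q(\tau)\leq c_n+n^2\tau\leq c_n+C/\kappa$, which gives Theorem \ref{thm:upper}. The metrics in Corollary \ref{cor} all have the same boundary metric and second fundamental form as $g_0$, and they satisfy $\Ric\geq-n\kappa^2$. The upper bound is therefore given by Theorem \ref{thm:upper}. The lower bound follows from Theorem \ref{thm:main}, since $\sigma_k\geq\sigma_2$.
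\end{proof}

\end{document}
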